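\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Prefs}{\mathrm{Prefs}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Synthesizing Small-Memory Programs from Automatic Specifications over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filiot and Winter showed that one can decide whether an automatic relation over infinite words, with a possibly partial domain, is uniformized by a computable function. The programs they synthesize may store the whole input read so far, and they proposed to study synthesis under quantitative constraints on memory. We prove that it is decidable whether an automatic specification is uniformized by a streaming program with logarithmic memory, and whether it is uniformized by one with sublinear memory. In both cases a program can be constructed.

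Both results come from a trichotomy. After $n$ input letters, the memory needed by a realizable automatic specification is $O(\log n)$, or lies between $n^\eta$ and $n^\gamma$ for some $0<\eta<\gamma<1$, or is $\Theta(n)$. All three cases occur, and the lower bounds also hold for non-uniform programs.
\end{abstract}

\section{Introduction}

A synthesis problem is given by a class of specifications, which relate inputs to their admissible outputs, and a class of implementations. It asks whether a given specification is \emph{uniformized} by an implementation, that is, whether some implementation returns an admissible output on every input that has one. In Church's problem, solved by B\"uchi and Landweber~\cite{BL}, the specifications are automatic relations of infinite words and the implementations are Mealy machines. Filiot and Winter~\cite{FW} replaced Mealy machines by arbitrary streaming programs: Turing machines that read their input and write their output from left to right. They proved that the resulting problem is decidable for automatic, and even for deterministic rational, specifications.

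Their programs keep unprocessed input in a buffer, so their memory may grow linearly with the stream. For a streaming program this is the trivial bound, and one wants to know when much less is enough. Synthesis under quantitative memory constraints is the first research direction proposed in~\cite{FW}. We solve this problem for automatic specifications and for the two standard constraints, logarithmic and sublinear memory.

\begin{example}\label{ex:three}
Consider inputs $ux^\omega$, where $x\in\{A,B\}$ and $u$ is a non-empty sequence of blocks. A block is a non-empty word over $\{0,1\}$ followed by a separator $\#$. The output has two tracks. The first must be $x^\omega$, so nothing can be written before $u$ has been read. On the second track, each position is blank or \emph{quotes} the input letter at that position. The following automatic specifications differ in what must be quoted.
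\begin{itemize}
\item $R_1$ asks for the last separator. This takes memory $\Theta(\log n)$.
\item $R_2$ asks either for all bits of one block, or for the first bit of every block.
\item $R_3$ asks for all of $u$. This takes memory $\Theta(n)$.
\end{itemize}
The specification $R_2$ lies strictly between the other two. On inputs with $k$ blocks of $k$ bits, an admissible output quotes at least $k$ bits, so it fits at most a fraction $2^{-k}$ of these inputs. Hence memory $\Omega(\sqrt n)$ is needed. Conversely, a program can record the position and first bit of each block until it meets a block whose length is at most the square root of its position, and from then on remember that block alone. It records $O(\sqrt n)$ blocks, so memory $O(\sqrt n\log n)$ suffices.
\end{example}

\subparagraph{Contributions.}
Our main result, Theorem~\ref{thm:main}, says that Example~\ref{ex:three} shows all kinds of behavior. An automatic specification with a computable uniformizer needs at most logarithmic memory, or memory between $n^\eta$ and $n^\gamma$ with $0<\eta<\gamma<1$, or linear memory. One can decide which case holds and construct a program meeting the upper bound. In particular there are two gaps. Memory $n^{o(1)}$, for instance polylogarithmic memory, can always be reduced to $O(\log n)$. Memory $o(n)$ can always be reduced to $O(n^\gamma)$ for some $\gamma<1$.

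In Section~\ref{sec:game} we reduce synthesis to a finite game. The moves available to Eve are determined by \emph{stopping problems}, in which a program must read a prefix of its input and then produce a single finite word. Section~\ref{sec:stopping} reduces stopping problems to a statement about finite words. We prove this statement for sublinear memory in Section~\ref{sec:sub} and for logarithmic memory in Section~\ref{sec:log}.

\subparagraph{Relations versus functions.}
A relation leaves the program a choice of outputs, and the program may use this choice to forget the input. With $O(\log n)$ bits it can select among polynomially many outputs, and these need not have any regular structure. The main step of this paper shows that such freedom is never needed: it suffices to concatenate a bounded number of periodic words. When this is impossible, an adversary can refute the candidate outputs of any program with $s$ bits of memory, on an input whose length is polynomial in $s$.

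\subparagraph{Related work.}
For automatic specifications with total domain, a continuous uniformizer can be replaced by one with bounded lookahead and bounded memory~\cite{HKT,KZ}. Bounded memory also suffices for closed domains~\cite{FW}. Our question therefore concerns non-closed domains, for which~\cite{FW} gives a linear upper bound. On finite words, uniformization of automatic relations with bounded memory is decidable~\cite{CL}. For functional specifications, computability over infinite words is studied in~\cite{DFKL,CD}, and the memory needed to evaluate nested word transductions in~\cite{FGRS}. A different space trichotomy is known for testing regular properties of a sliding window~\cite{GHL}. We know of no earlier decision procedure for uniformization with logarithmic or sublinear memory.

We borrow several ideas. A game in which Eve answers one input block after seeing the next is used in~\cite{HKT,KZ,FW}. Removing loops from an idempotent, and bounding costs along a factorization forest, come from the limitedness proofs of Leung and Simon~\cite{Leung,Simon94}. Cardinality tests of a single polarity are taken from Colcombet's cost monadic logic~\cite{Colcombet}. The halving argument in Lemma~\ref{lem:force} adapts the deterministic lower bound for finding a missing item in a stream, see Stoeckl~\cite{Stoeckl}.

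\section{Preliminaries}

\subparagraph{Words and relations.}
Alphabets are finite and non-empty. A pair of words of equal length is identified with a word over the product alphabet. The set of finite prefixes of words in $D\subseteq\Sigma^\omega$ is $\Prefs(D)$. The domain $\dom(R)$ of $R\subseteq\Sigma^\omega\times\Gamma^\omega$ is its projection to $\Sigma^\omega$. Maps and binary relations are composed from left to right. Logarithms are in base two, and $\Omega(\cdot)$ refers to all sufficiently large arguments.

\subparagraph{Automata.}
All automata are deterministic and complete. A parity automaton accepts if the largest priority seen infinitely often is even. Priorities range over an initial segment of $\mathbb N$. For a state $p$ and a finite word $x$, the \emph{result} $\res(p,x)$ is the pair of the state reached from $p$ on $x$ and the largest priority of a state entered on the way. We set $\res(p,\varepsilon)=(p,0)$. A relation is \emph{automatic} if it is recognized by a parity automaton over $\Sigma\times\Gamma$. A parity automaton for its domain can then be computed.

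\subparagraph{Factorization forests.}
Let $h$ be a morphism from a free semigroup to a finite semigroup $M$. A \emph{forest} for a word is an ordered tree whose leaves are its letters, so that each node spans a factor. Each inner node has either two children, or at least three children whose factors have the same idempotent image. Leaves have height $0$. By Simon's theorem~\cite{Simon90}, every word has a forest of height at most $9|M|$.

\subparagraph{Games.}
We use games between Eve and Adam on finite graphs with $\omega$-regular winning conditions. A player who cannot move loses. The winner can be computed, together with a finite-state winning strategy~\cite{BL}.

\subparagraph{Problem statement.}
As in~\cite{FW}, a \emph{machine} $\M$ is a deterministic Turing machine with a one-way read-only input tape, a work tape, and a one-way write-only output tape. It \emph{uniformizes} $R$ if, on every $\alpha\in\dom(R)$, it visits all input cells and writes an infinite word $\beta$ with $(\alpha,\beta)\in R$. Nothing is required on other inputs. We call $R$ \emph{realizable} if some machine uniformizes it, and we disregard the trivial case $\dom(R)=\emptyset$.

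Let $w\in\Prefs(\dom(R))$, and consider the moment at which the input head first reaches the cell after $w$. We write $\M(w)$ for the output produced so far. We write $\conf(w)$ for the configuration at that moment, which consists of the control state, the work tape and its head position.

\begin{definition}
The \emph{memory} $\mem_\M(n)$ is the largest number of work cells visited up to that moment, over all $w\in\Prefs(\dom(R))$ with $|w|\le n$.
\end{definition}

Filiot and Winter~\cite{FW} proved that realizability of automatic relations is decidable, and that a realizable one is effectively uniformized by a deterministic two-way transducer. Such a transducer can be simulated by storing the input, which takes memory $O(n)$.

\begin{theorem}\label{thm:main}
For every realizable automatic relation $R$, exactly one of the following holds.
\begin{enumerate}
\item Some machine uniformizes $R$ with memory $O(\log n)$.
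\item There are $0<\eta<\gamma<1$ such that some machine uniformizes $R$ with memory $O(n^\gamma)$, and every machine that uniformizes $R$ has memory $\Omega(n^\eta)$.
\item Some machine uniformizes $R$ with memory $O(n)$, and every machine that uniformizes $R$ has memory $\Omega(n)$.
\end{enumerate}
Given an automaton for $R$, one can decide which case holds and construct a machine that meets the upper bound.
\end{theorem}

\section{A Delay Game with Memory Constraints}\label{sec:game}

In our game the input is cut into blocks, and the output for a block is chosen after the next block has been read. The memory bound limits what Eve can retain about a block in the meantime. We first describe the outputs that are cheap to retain.

\subparagraph{Simple words.}
A \emph{dictionary} is a finite set $V\subseteq\Gamma^\omega$ of ultimately periodic words that contains $a^\omega$ for every letter $a$. A \emph{piece} is a non-empty finite prefix of a word in $V$. Let $K\ge1$ be an integer and $\gamma\in[0,1)$ a rational number. A finite word is \emph{$(V,K,\gamma)$-simple} if it has a factorization into pieces in which, for every $t\ge1$, at most $Kt^\gamma$ pieces meet the first $t$ positions. Prefixes of simple words are simple. A concatenation of $j$ such words is $(V,jK,\gamma)$-simple.

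\begin{lemma}\label{lem:search}
Fix $V,K,\gamma$ and a finite automaton $\mathcal S$ over $\Sigma\times\Gamma$. There is a one-pass procedure with memory $O(n^\gamma\log n)$ that, after reading $u\in\Sigma^n$, holds a bounded number of entries. An entry consists of a word $v\in\Gamma^n$, which can be printed within the same memory, and the state that $\mathcal S$ reaches on $(u,v)$. Every state reached on $(u,v)$ for some $(V,K,\gamma)$-simple word $v$ occurs in an entry.
\end{lemma}

\begin{proof}
Store a factorization into pieces as a list $(\beta_1,n_1),\dots,(\beta_j,n_j)$, with $\beta_i\in V$ and the lengths $n_i$ in binary. Its \emph{key} consists of the state of $\mathcal S$ and the suffix of $\beta_j$ after $n_j$ letters. There are finitely many keys.

Start with the empty list. On the $n$-th input letter, extend each stored list in all possible ways, either by incrementing its last length or by appending some $(\beta,1)$. The new key is determined by the old key, the input letter and the chosen extension. For each key keep one list with the fewest pieces, provided that it has at most $Kn^\gamma$ pieces.

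Fix a factorization witnessing that $v$ is simple. By induction on $t$, after $t$ letters the procedure holds a list with the same key as the truncation of this factorization to length $t$, and with no more pieces.
\end{proof}

\subparagraph{Stopping problems.}
For lower bounds we use a non-uniform model. A \emph{summary} is an equivalence relation $\sim$ on $\Sigma^*$ that relates only words of equal length, and such that $u\sim u'$ implies $ua\sim u'a$. Its \emph{width} $\wid(n)$ is the largest number of classes in $\Sigma^i$ for $i\le n$. Its \emph{residual} after $x$ relates $u$ and $u'$ if $xu\sim xu'$. This is a summary of width at most $\wid(|x|+n)$, and it depends only on the class of $x$.

A \emph{stopping problem} is a pair of regular languages $D\subseteq\Sigma^\omega$ and $L\subseteq(\Sigma\times\Gamma)^+$. A \emph{stopper} for it is a summary in which some classes are labeled, a class of words of length $n$ by a word in $\Gamma^n$. We require that every $\alpha\in D$ has a prefix in a labeled class, and that the shortest such prefix $u$ and its label $v$ satisfy $(u,v)\in L$.

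We treat two \emph{regimes} in parallel. Each specifies the allowed exponents $\gamma$ and a family of lower bounds $g_\eta$, for $\eta>0$.
\begin{center}
\begin{tabular}{lll}
logarithmic regime: & $\gamma=0$, & $g_\eta(n)=n^\eta$;\\
sublinear regime: & $\gamma<1$, & $g_\eta(n)=\eta n$.
\end{tabular}
\end{center}

\begin{definition}
A stopping problem $(D,L)$ is \emph{easy} if there are $V,K$ and an allowed $\gamma$ such that every $\alpha\in D$ has a prefix $u$ with $(u,v)\in L$ for some $(V,K,\gamma)$-simple $v$. It is \emph{hard} if there is $\eta>0$ such that every stopper satisfies $\log\wid(n)\ge g_\eta(n)$ for all large $n$.
\end{definition}

For an easy problem, the memory contents of the procedure in Lemma~\ref{lem:search} define a stopper with $\log\wid(n)=O(n^\gamma\log n)$. So no problem is both easy and hard.

\begin{theorem}\label{thm:stopping}
In each regime, every stopping problem is easy or hard. One can decide which holds, and compute $V,K,\gamma$ in the easy case.
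\end{theorem}

The proof occupies Sections~\ref{sec:stopping} to~\ref{sec:log}. We first derive Theorem~\ref{thm:main} from it.

\subparagraph{The game.}
Fix a regime. Let $\mathcal A$ be a parity automaton for $R$ with initial state $q_0$. Let $\mathcal D$ be one for $\dom(R)$ with initial state $r_0$, and let $D_r$ be the language that $\mathcal D$ accepts from $r$.

A \emph{promise} is a pair $(p,Z)$, where $p$ is a state of $\mathcal A$ and $Z$ is a set of results of $\mathcal A$. A word $v$ \emph{keeps} this promise on $u$ if $\res(p,(u,v))\in Z$. We need sets of results because a machine that has forgotten part of $u$ may not know which result its output produces. Let $\Pi$ be the finite set of promises.

An \emph{outcome} is a triple $(r',k',E)$, where $(r',k')$ is a result of $\mathcal D$ and $E\subseteq\Pi$. A \emph{goal} is a set $G$ of outcomes. Let $L_{r,G}\subseteq(\Sigma\times\Gamma^\Pi)^+$ consist of all $(u,(v_\pi)_{\pi\in\Pi})$ for which some $(r',k',E)\in G$ satisfies
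\[
\res(r,u)=(r',k')\qquad\text{and}\qquad v_\pi\text{ keeps }\pi\text{ on }u\text{ for all }\pi\in E.
\]
This language is recognized by the automaton that computes $\res(r,u)$ and all results $\res(p,(u,v_\pi))$. The goal $G$ is \emph{affordable at $r$} if the stopping problem $(D_r,L_{r,G})$ is easy.

The positions of the game $\mathcal G_R$ are triples $(q,E,r)$. Here $q$ is the state of $\mathcal A$ before the pending block, $E$ is the set of promises that Eve can keep on this block, and $r$ is the state of $\mathcal D$ after it. A round has four steps.
\begin{enumerate}
\item Eve chooses a goal $G$ that is affordable at $r$.
\item Adam chooses an outcome $(r',k',E')\in G$. \quad\emph{The next block is read.}
\item Eve chooses a promise of the form $(q,Z)$ in $E$. \quad\emph{The pending block is answered.}
\item Adam chooses a result $(q',k)\in Z$.
\end{enumerate}
The next position is $(q',E',r')$. The initial position is $(q_0,E_0,r_0)$, where $E_0$ consists of all promises $(p,\{(p,0)\})$; the first pending block is empty. Eve wins an infinite play if the largest $k'$ occurring infinitely often is odd, or the largest $k$ occurring infinitely often is even. By Theorem~\ref{thm:stopping}, the game can be constructed and solved.

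\subsection{Extracting a Machine from a Winning Strategy}

\begin{lemma}\label{lem:upper}
If Eve wins $\mathcal G_R$, then one can construct a machine that uniformizes $R$ with memory $O(n^\gamma\log n)$, for some $\gamma$ allowed in the regime.
\end{lemma}

\begin{proof}
The machine follows a finite-state winning strategy. At position $(q,E,r)$ with pending block $u$, it stores a tuple $(v_\pi)_\pi$ such that $v_\pi$ keeps $\pi$ on $u$ for all $\pi\in E$. It also stores all results $\res(p,(u,v_\pi))$.

When the strategy chooses $G$, the machine runs the procedure of Lemma~\ref{lem:search} on the next input letters. It uses the automaton for $L_{r,G}$ described above, and parameters witnessing that $G$ is affordable. It stops as soon as an entry has an accepting state. This entry provides an outcome in $G$, which serves as Adam's move. The strategy then chooses some $\pi=(q,Z)\in E$. The machine prints $v_\pi$ and takes $\res(q,(u,v_\pi))\in Z$ as Adam's reply. The block just read becomes pending, and its entry replaces the stored tuple.

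Suppose that the input is in $\dom(R)$. At the start of each round the unread suffix is in $D_r$, so the search stops, after at least one letter. The play is therefore infinite. Its priorities are the blockwise maxima of the run of $\mathcal D$ on the input and of the run of $\mathcal A$ on input and output. The first run accepts and Eve wins, so the second accepts too. The memory bound follows by taking the largest $\gamma$ over the finitely many affordable goals.
\end{proof}

\subsection{From Machines to Strategies}

\begin{lemma}\label{lem:lower}
If Eve does not win $\mathcal G_R$, then there is $\eta>0$ such that every machine that uniformizes $R$ has memory $\Omega(g_\eta(n))$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:stopping}, some $\eta$ witnesses hardness of $(D_r,L_{r,G})$ for all $r$ and all $G$ that are not affordable at $r$. Suppose that $\M$ uniformizes $R$ and $\liminf_n\mem_\M(n)/g_\eta(n)=0$. We build a winning strategy for Eve. It leaves the pending block undetermined among words that $\M$ does not distinguish.

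For a non-empty set $U\subseteq\Sigma^i$, let
\[
Z(p,U,v)=\{\res(p,(u,v))\mid u\in U\},
\]
and let $E(U)$ be the set of all promises $(p,Z(p,U,v))$ with $v\in\Gamma^i$. At position $(q,E,r)$, Eve maintains a word $w$ and such a set $U$ with the following properties.
\begin{itemize}
\item $E=E(U)$ and $wU\subseteq\Prefs(\dom(R))$.
\item All words in $wU$ lead $\mathcal D$ to $r$. They lead $\M$ to the same configuration and to the same output $y$, and $|y|\ge|w|$.
\item $\mathcal A$ reaches $q$ on $w$ and the first $|w|$ letters of $y$.
\end{itemize}
Initially $w=\varepsilon$ and $U=\{\varepsilon\}$.

\emph{Choosing the goal.} Fix $x\in wU$; the choice does not matter. Call $z\in\Sigma^+$ \emph{complete} if $xz\in\Prefs(\dom(R))$ and $|\M(xz)|\ge|x|$, and no shorter non-empty prefix of $z$ has these properties. Call $z\in\Sigma^*$ \emph{open} if $xz\in\Prefs(\dom(R))$ and $z$ has no complete prefix. Define an equivalence on the words of each length as follows.
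\begin{itemize}
\item Open words are equivalent if they agree on $\conf(xz)$, $\M(xz)$ and $\res(r,z)$.
\item Complete words $za$ and $z'a'$ are equivalent if $a=a'$ and the open words $z,z'$ are equivalent.
\item All remaining words form one class.
\end{itemize}
This is a summary, since the state of $\mathcal D$ determines which continuations stay in $\Prefs(\dom(R))$. A non-empty open word $z$ satisfies $|\M(xz)|<|x|$, so only finitely many outputs occur in the first item. Hence $\log\wid(n)=O(1+\mem_\M(|x|+n))$, which is smaller than $g_\eta(n)$ for infinitely many $n$.

Each class $U'$ of complete words gives an outcome $(r',k',E(U'))$, where $(r',k')$ is the common value of $\res(r,z)$ on $U'$. Let $G$ be the set of these outcomes. Label $U'$ with a tuple in which, for each $\pi\in E(U')$, the word $v_\pi$ keeps $\pi$ on all words of $U'$. Such words exist by the definition of $E(U')$. Every word in $D_r$ has a complete prefix, because $\M$ produces an infinite output on $\dom(R)$. We have thus obtained a stopper for $(D_r,L_{r,G})$. By the choice of $\eta$, the goal $G$ is affordable at $r$, and Eve plays it.

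\emph{Choosing the promise.} Let $U'$ be a class that gives the outcome chosen by Adam. All words in $wUU'$ lead $\M$ to the same configuration and to the same output $y'$, and $|y'|\ge|x|$. Let $v$ be the factor of $y'$ at the positions occupied by $U$. Eve plays $(q,Z(q,U,v))$. Adam's reply equals $\res(q,(u,v))$ for some $u\in U$, and the invariant holds for $wu$ and $U'$.

Eve is never stuck. In an infinite play, the words $w$ converge to some $\alpha\in\Sigma^\omega$. If the largest $k'$ occurring infinitely often is even, then $\alpha\in\dom(R)$. The priorities $k$ are then the blockwise maxima of the run of $\mathcal A$ on $\alpha$ and the output of $\M$. This run accepts, so Eve wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases are mutually exclusive. Solve $\mathcal G_R$ in both regimes. If Eve wins in the logarithmic regime, Lemma~\ref{lem:upper} gives case~1. Otherwise Lemma~\ref{lem:lower} gives a lower bound $\Omega(n^\eta)$. If she then wins in the sublinear regime, Lemma~\ref{lem:upper} gives case~2, after increasing $\gamma$ to absorb the logarithm. If she loses both games, Lemma~\ref{lem:lower} and the linear upper bound from~\cite{FW} give case~3.
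\end{proof}

\section{Solving Stopping Problems}\label{sec:stopping}

From now on, fix a finite automaton over $\Sigma\times\Gamma$ with state set $S$. Let $\delta_{u,v}\colon S\to S$ be the transition map of $(u,v)$. For $\beta\in\Gamma^\omega$, the notation $\delta_{u,\beta}$ refers to the prefix of $\beta$ of length $|u|$. Let $\Rel$ be the monoid of binary relations on $S$. The \emph{profile} of $u$ is
\[
P_u=\{(p,\delta_{u,v}(p))\mid p\in S,\ v\in\Gamma^{|u|}\},
\]
and $P_{uu'}=P_uP_{u'}$. Given a morphism $h\colon\Sigma^+\to M$ to a finite semigroup, a \emph{type} is an element of the semigroup $M\times\Rel$.

A program that remembers $u$ can realize every pair in $P_u$. The next definition describes what it can be held to when it knows only that $u$ lies in some set.

\begin{definition}
A non-empty set $U\subseteq\Sigma^i$ \emph{forces} $B\in\Rel$ if for all $p\in S$ and $v\in\Gamma^i$ there is $u\in U$ with $(p,\delta_{u,v}(p))\in B$. A type $(m,B)$ is \emph{$(n,s)$-forcible} if every summary with $\wid(n)\le2^s$ has a class of words of length at most $n$ that contains a subset of $h^{-1}(m)$ forcing $B$.
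\end{definition}

The set $\{u\}$ forces $P_u$. If $U$ forces $B$ and $U'$ forces $B'$, then $UU'$ forces $BB'$.

\begin{definition}
A \emph{basis} for $h$ is a set $F$ of types, together with $V,K$ and an allowed $\gamma$, such that:
\begin{description}
\item[(B1)] For some $\eta>0$, every type in $F$ is $(n,g_\eta(n))$-forcible for all large $n$.
\item[(B2)] For every $u\in\Sigma^+$ there is a type $(h(u),B)\in F$ such that every $(p,q)\in B$ satisfies $q=\delta_{u,v}(p)$ for some $(V,K,\gamma)$-simple $v$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:basis}
In each regime, a basis can be computed from the automaton and $h$.
\end{theorem}

We prove this in the next two sections. It settles stopping problems as follows.

\begin{proof}[Proof of Theorem~\ref{thm:stopping}]
Take an automaton for $L\cdot(\Sigma\times\Gamma)^*$ with initial state $p_0$ whose only accepting state is a sink $\top$. Let $h(u)$ be the map $r\mapsto\res(r,u)$ of a parity automaton for $D$. Then membership of $u_0u_1\cdots$ in $D$ depends only on the values $h(u_i)$. Compute a basis $F,V,K,\gamma$ for $h$. Test whether there are types $(m_0,B_0),(m_1,B_1)\in F$ with
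\begin{equation}\label{eq:test}
\emptyset\ne h^{-1}(m_0)\bigl(h^{-1}(m_1)\bigr)^\omega\subseteq D
\qquad\text{and}\qquad
(p_0,\top)\notin B_0B_1^j\ \text{ for all }j\ge0.
\end{equation}

Suppose that there are none, and let $\alpha\in D$. Assign to each non-empty factor of $\alpha$ a type given by (B2). By Ramsey's theorem, $\alpha=u_0u_1\cdots$, where $u_0$ has some type $(m_0,B_0)$ and all other $u_i$ have the same type $(m_1,B_1)$. The first part of~\eqref{eq:test} holds, so $(p_0,\top)\in B_0B_1^j$ for some $j$, which can be taken at most $|S|$. Hence some $(V,(|S|+1)K,\gamma)$-simple word leads to $\top$ on $u_0\cdots u_j$. A prefix of this pair lies in $L$. The problem is easy.

Suppose now that~\eqref{eq:test} holds, and let $\eta$ be as in (B1). Assume that some stopper $\sim$ satisfies $\log\wid(n)<g_{\eta/3}(n)$ for infinitely many $n$. We freeze it at the moment it stops. For words of equal length, let $u\approx u'$ if neither has a labeled prefix and $u\sim u'$, or if both have one and their shortest labeled prefixes are $\sim$-equivalent. This is a summary of width at most $(n+2)\wid(n)$. For infinitely many $n$, the logarithm of this width is at most $g_\eta(\lfloor n/2\rfloor)$.

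We choose sets $U_0,U_1,\dots$ such that each product $U_0\cdots U_j$ lies in one $\approx$-class. To choose $U_j$, take a large such $n$ that is at least twice the current length. Apply (B1), with $\lfloor n/2\rfloor$, to the residual of $\approx$ after $U_0\cdots U_{j-1}$. Use the type $(m_0,B_0)$ for $j=0$ and $(m_1,B_1)$ afterwards.

All words in $U_0U_1\cdots$ lie in $D$. So for some $j$ one word of $U_0\cdots U_j$ has a labeled prefix. Then all of them do, and their shortest labeled prefixes have the same label. Pad this label to a word $v$ of their common length. Each $u\in U_0\cdots U_j$ extends to a word in $D$, so correctness of the stopper gives $\delta_{u,v}(p_0)=\top$. But $U_0\cdots U_j$ forces $B_0B_1^j$, which contradicts~\eqref{eq:test}. The problem is hard.
\end{proof}

\subparagraph{Cheap types and components.}
Both constructions of a basis use the following notions. Given a dictionary, a type $(m,B)$ is \emph{$K$-cheap on $u$} if $m=h(u)$ and every $(p,q)\in B$ satisfies $q=\delta_{u,v}(p)$ for some concatenation $v$ of at most $K$ pieces. These bounds add up when types are multiplied and words are concatenated. The type $(h(u),P_u)$ is $|u|$-cheap on $u$.

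Let $b\in\Rel$ be idempotent, and hence transitive. A \emph{component} of $b$ is a maximal non-empty set $C$ with $C\times C\subseteq b$. Components are disjoint, and if $c\in C$ and $(c,r),(r,c)\in b$, then $r\in C$. For every $(p,q)\in b$ there is a component $C$ with $(p,r),(r,q)\in b$ for all $r\in C$. Indeed, $b=b^{|S|+2}$, and a path of this length repeats an inner state.

\section{The Sublinear Regime}\label{sec:sub}

We may assume that $h(u)$ determines $P_u$, since a basis for $u\mapsto(h(u),P_u)$ projects to a basis for $h$. Let $e$ be an idempotent in the image of $h$, and let $b$ be the common profile of the words in $h^{-1}(e)$. A component $C$ of $b$ is \emph{safe} for $e$ if there are $r\in C$ and $\beta\in\Gamma^\omega$ with
\[
\delta_{u,\beta}(r)\in C\qquad\text{for all }u\in h^{-1}(e).
\]
For each $r$, the set of such $\beta$ is effectively $\omega$-regular. So safety is decidable, and we can put an ultimately periodic witness $\beta$ for every safe component into the dictionary $V$. Define
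\[
b^e=\{(p,q)\mid (p,r),(r,q)\in b\text{ for some $r$ in a component that is safe for $e$}\}.
\]
Let $F$ be the semigroup generated by the types $(h(a),P_a)$ for $a\in\Sigma$ and all types $(e,b^e)$.

\begin{lemma}
The set $F$ satisfies \textup{(B1)} in the sublinear regime.
\end{lemma}

\begin{proof}
If two types are $(\lfloor n/2\rfloor,s)$-forcible, then their product is $(n,s)$-forcible: force the first type, then force the second in the residual summary. As $F$ is finite, it suffices to treat the generators. Letters are immediate, so consider $(e,b^e)$.

By compactness of $\Gamma^\omega$, there is a finite non-empty set $X\subseteq h^{-1}(e)$ with the following property. For every unsafe component $C$, every $r\in C$ and every $\beta\in\Gamma^\omega$, some $u\in X$ has $\delta_{u,\beta}(r)\notin C$. Let $\ell$ be the largest length in $X$, and let $N=\lfloor n/\ell\rfloor$. Choose $u_1,\dots,u_N\in X$ independently and uniformly.

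Fix $p$ and $\beta$, and let $q_i=\delta_{u_1\cdots u_i,\beta}(p)$, so that $q_0=p$. Then $(q_i,q_j)\in b$ for $i<j$. Call step $i$ an \emph{exit} if $q_{i-1}$ and $q_i$ are not in a common component. After an exit the state $q_{i-1}$ never occurs again, so there are at most $|S|$ exits. Conditioned on the past, a step that starts outside the safe components is an exit with probability at least $1/|X|$.

Consider $|S|+1$ consecutive steps. They cannot all be exits, so with conditional probability at least $|X|^{-|S|-1}$ one of them starts in a safe component. If this happens at one of the steps $2,\dots,N$, then $(p,q_N)\in b^e$. Hence there is $\zeta>0$, independent of $p$ and $\beta$, such that for all large $n$
\[
\Pr[(p,q_N)\notin b^e]\le2^{-\zeta n}.
\]

A summary with $\wid(n)\le2^{\zeta n/2}$ has a class that contains $u_1\cdots u_N$ with probability at least $2^{-\zeta n/2}/n$. For large $n$ this exceeds $2^{-\zeta n}$. So the intersection of this class with $X^N$ forces $b^e$.
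\end{proof}

\begin{lemma}
The set $F$ satisfies \textup{(B2)} for some computable $K$ and $\gamma<1$.
\end{lemma}

\begin{proof}
If $x,z,x'\in h^{-1}(e)$, then $(e,b^e)$ is $(|x|+|x'|+1)$-cheap on $xzx'$. Indeed, let $(p,q)\in b^e$ pass through the safe component $C$ with witness $(r,\beta)$. Go from $p$ to $r$ on $x$, which is possible because $P_x=b$. Output a prefix of $\beta$ on $z$, which leads to a state of $C$. Then go to $q$ on $x'$.

We claim that if a word of length $n$ has a forest of height at most $j$, then some type in $F$ is $(3j+1)n^{j/(j+1)}$-cheap on it. This is clear for letters. Consider a root with children of height at most $j$, and let $t=n^{(j+1)/(j+2)}$. Call a child \emph{short} if its length is at most $t$, and \emph{long} otherwise.

If there are at most two short children $x$, use their types $(h(x),P_x)$, at a total cost of at most $2t$. Otherwise all children have the same idempotent image $e$. In that case use $(e,b^e)$ for the whole stretch from the first to the last short child, at a cost of at most $2t+1$. The remaining children are long. If their lengths are $n_i$, then by induction their total cost is at most
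\[
(3j+1)\sum_i n_i^{j/(j+1)}\le(3j+1)\,n\,t^{-1/(j+1)}=(3j+1)\,t .
\]
The product of all these types is $(3j+4)t$-cheap, which proves the claim.

Let $H=9|M|$ and $\gamma=H/(H+1)$. Cut a given word $u$ into windows of lengths $1,2,4,\dots$, the last of which may be shorter. Apply the claim to each window and multiply the types. The first $t$ positions meet only windows numbered $i\ge0$ with $2^i\le t$. The outputs used on these windows have at most $(3H+1)\sum_{2^i\le t}2^{i\gamma}\le4(3H+1)t^\gamma$ pieces in total.
\end{proof}

This proves Theorem~\ref{thm:basis} in the sublinear regime.

\section{The Logarithmic Regime}\label{sec:log}

With logarithmic memory, the words $x$ and $x'$ of the last proof can no longer be stored. Entering and leaving a component now has a cost of its own, and the adversary can raise it. Suppose that he can force an idempotent $b$ and, while doing so, drive any single output word out of a component $C$. We show that by repeating this he deprives the program of $C$ altogether. Forcing $b$ may itself rest on such repetitions, so the argument is nested, with one more output word to control at each level.

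A map $f\colon S\to S$ \emph{evicts} $C$ if $f(C)\cap C=\emptyset$. For a component $C$ of an idempotent $b$, define
\[
b_C=\{(p,q)\mid (p,r),(r,q)\in b\text{ for some }r\notin C\}.
\]
Then $b_C\subseteq b$ and $bb_C=b_Cb=b_C$.

The nesting depth will be bounded by a rank. For $X\subseteq S$, let $XB$ be the image of $X$ under $B$. Let $\rk(B)$ be the number of distinct sets $XB$. Then $1\le\rk(B)\le2^{|S|}$ and $\rk(BB')\le\min(\rk(B),\rk(B'))$.

\begin{lemma}\label{lem:rank}
$\rk(b_C)<\rk(b)$.
\end{lemma}

\begin{proof}
Since $b_C=b_Cb$, every set $Xb_C$ has the form $X'b$. Let $c\in C$, and suppose that $\{c\}b=Xb_C$. As $c\in\{c\}b$, there are $p\in X$ and $r\notin C$ with $(p,r),(r,c)\in b$. In particular $(c,r)\notin b$. Choose $r'$ with $(p,r'),(r',r)\in b$. Then $r'\notin C$, since otherwise $(c,r)\in b$. So $r\in Xb_C=\{c\}b$, a contradiction.
\end{proof}

\subsection{Derivations and Forcing}

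To control an arbitrary output word we need morphisms that depend on the position. A \emph{context} over a finite semigroup $M$ is a non-empty word $\kappa=\phi_1\cdots\phi_n$ whose letters are maps $\Sigma\to M$. It evaluates words of length $n$ by
\[
\kappa(a_1\cdots a_n)=\phi_1(a_1)\cdots\phi_n(a_n).
\]
A morphism $h$ gives a constant context $h^{[n]}$ of each length $n$. For $v\in\Gamma^n$, the context $\kappa\otimes v$ over $M\times S^S$ is defined letter by letter so that $(\kappa\otimes v)(u)=(\kappa(u),\delta_{u,v})$.

\begin{definition}
For $\theta\ge1$ and $d\ge0$, the sets $\Der_d^\theta(\kappa)\subseteq M\times\Rel$ are the least sets closed under the following rules.
\begin{description}
\item[(D1)] If $|\kappa|=1$ and $a\in\Sigma$, then $(\kappa(a),P_a)\in\Der_d^\theta(\kappa)$.
\item[(D2)] $\Der_d^\theta(\kappa)\cdot\Der_d^\theta(\kappa')\subseteq\Der_d^\theta(\kappa\kappa')$.
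\item[(D3)] Let $d\ge1$, and let $C$ be a component of an idempotent $b$. Let $\kappa=\kappa_1\cdots\kappa_t$ be a factorization into $t\ge\theta$ contexts, and let $m_1,\dots,m_t\in M$. Suppose that for every $j$ and every $v\in\Gamma^{|\kappa_j|}$ there are factorizations $\kappa_j=\kappa'\kappa''\kappa'''$ and $m_j=m'm''m'''$, and a map $f$ that evicts $C$, such that
\begin{gather*}
(m',b)\in\Der_{d-1}^\theta(\kappa'),\qquad (m''',b)\in\Der_{d-1}^\theta(\kappa'''),\\
((m'',f),b)\in\Der_{d-1}^\theta(\kappa''\otimes v''),
\end{gather*}
where $v''$ is the factor of $v$ at the positions of $\kappa''$. Then $(m_1\cdots m_t,b_C)\in\Der_d^\theta(\kappa)$.
\end{description}
\end{definition}

These sets grow with $d$ and shrink with $\theta$. A context $\kappa$ \emph{refines} a context $\lambda$ of the same length if, on every interval of positions, words with equal values under $\kappa$ have equal values under $\lambda$. For instance, $\kappa\otimes v$ refines $\kappa$.

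\begin{lemma}\label{lem:refine}
Let $(m,B)\in\Der_d^\theta(\kappa)$. Then $m=\kappa(u)$ for some $u$. If $\kappa$ refines $\lambda$, then $(\lambda(u),B)\in\Der_d^\theta(\lambda)$ for every such $u$.
\end{lemma}

\begin{proof}
We use induction on the derivation. Rules (D1) and (D2) are immediate. In (D3), factorize $\lambda$ at the same positions as $\kappa$, and note that $\kappa''\otimes v''$ refines $\lambda''\otimes v''$. The three premises provide words $u',u'',u'''$ and the corresponding premises for $\lambda$. The value $\lambda_j(u'u''u''')$ is determined by $\kappa_j(u'u''u''')=m_j$, so it does not depend on $v$. Hence (D3) applies to $\lambda$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $s\ge1$ be an integer, $\theta\ge(s+1)^2$ and $(m,B)\in\Der_d^\theta(\kappa)$. Then every summary with $\wid(|\kappa|)\le2^s$ has a class containing a subset of $\kappa^{-1}(m)$ that forces $B$.
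\end{lemma}

\begin{proof}
We use induction on the derivation. For (D1) take $\{a\}$. For (D2) apply the hypothesis to the summary and then to its residual. It remains to treat (D3), where $m=m_1\cdots m_t$ and $B=b_C$.

\emph{One block.} Let $\nu$ be a class of words of length $|\kappa_1\cdots\kappa_{j-1}|$, and let $v\in\Gamma^{|\kappa_j|}$. Apply the hypothesis successively to the three premises, starting with the residual after $\nu$. This gives sets $U',U'',U'''$, each of which forces $b$. Their product $U(j,\nu,v)$ is a subset of $\kappa_j^{-1}(m_j)$ that forces $b$, and $\nu\,U(j,\nu,v)$ lies in a single class. Against the particular word $v$ it achieves more:
\begin{equation}\label{eq:target}
\text{for every $p$ there is $u\in U(j,\nu,v)$ with $(p,\delta_{u,v}(p))\in b_C$.}
\end{equation}
Indeed, choose the three parts of $u$ in turn so that the states $p,r,r',q$ visited at their ends satisfy $(p,r),(r,r'),(r',q)\in b$. All words of $U''$ act as $f$ on $v''$, so $r'=f(r)$. Thus $r\notin C$ or $r'\notin C$, and $(p,q)\in b_C$.

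\emph{All blocks.} Let $\mathcal C$ be the set of classes that meet $\kappa^{-1}(m)$. It is non-empty by Lemma~\ref{lem:refine}, and $|\mathcal C|\le2^s$. Suppose that the conclusion fails. Then for each $\sigma\in\mathcal C$ there are $p_\sigma$ and $v_\sigma$ such that
\begin{equation}\label{eq:escape}
(p_\sigma,\delta_{u,v_\sigma}(p_\sigma))\notin b_C\qquad\text{for all }u\in\sigma\cap\kappa^{-1}(m).
\end{equation}

A \emph{plan} is a sequence $\sigma_1\cdots\sigma_j$ in $\mathcal C$ with $j\le t$. It determines classes $\nu_0=\{\varepsilon\},\nu_1,\dots,\nu_j$ and sets $U_1,\dots,U_j$ as follows. We put $U_i=U(i,\nu_{i-1},v)$, where $v$ is the factor of $v_{\sigma_i}$ at the positions of $\kappa_i$, and $\nu_i$ is the class containing $\nu_{i-1}U_i$. We say that the plan \emph{ends in} $\nu_j$. An element of $\mathcal C$ is \emph{marked at} $\nu$ if it occurs in some plan that ends in $\nu$. The class reached by extending a plan depends only on the class in which the plan ends and on the extension. So marks persist under extensions.

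Let a plan end in $\nu$, and let $T\ne\emptyset$ be the set of elements that are unmarked at $\nu$. Consider the $|T|^{s+1}$ extensions of the plan by $s+1$ elements of $T$. At least $|T|^{s+1}/2^s$ of them end in the same class $\nu'$. The set $T'$ of elements occurring in these extensions satisfies $|T'|^{s+1}\ge|T|^{s+1}/2^s$, so $|T'|>|T|/2$. Hence fewer than $|T|/2$ elements are unmarked at $\nu'$.

After at most $s$ such phases every element is marked. This uses at most $s(s+1)\le t$ blocks. Extend the plan arbitrarily to length $t$, and let it end in $\sigma$. Then $\sigma\in\mathcal C$, so $\sigma$ is marked at itself. Take a plan that contains $\sigma$ and ends in $\sigma$. Its sets satisfy $U_1\cdots U_t\subseteq\sigma\cap\kappa^{-1}(m)$.

Starting from $p_\sigma$ and playing against $v_\sigma$, choose words in $U_1,\dots,U_t$ in turn so that every step lies in $b$. At an index where the plan has the entry $\sigma$, use~\eqref{eq:target} to make the step lie in $b_C$. The composite step lies in $b_C$, which contradicts~\eqref{eq:escape}.
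\end{proof}

\subsection{Reduction to Periodic Outputs}

Rule (D3) quantifies over all output words. We now show that finitely many periodic words suffice, and that the resulting derivations have polynomial length.

We use monadic second-order logic on finite words, with set variables only. Its atoms say that $X$ is empty, that $X\subseteq Y$, that all positions of $X$ precede all positions of $Y$, and that all positions of $X$ carry a given letter. Write $x\equiv_k x'$ if two words, possibly with distinguished sets, satisfy the same formulas of quantifier rank at most $k$. The following facts are standard~\cite{Shelah}. The relation $\equiv_k$ is a congruence of finite index, and representatives of its classes can be computed. If $x\equiv_{k+1}x'$, then every set in either word can be matched by a set in the other so that $\equiv_k$ holds.

A \emph{threshold formula} $\varphi(\theta)$ may also contain atoms $|X|\ge\theta$, but only positively.

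\begin{lemma}\label{lem:transfer}
Let $\varphi$ be a threshold sentence of quantifier rank at most $k$. Suppose that $x_i\equiv_k x'_i$ and $|x_i|\le\ell$ for $1\le i\le n$. If $x_1\cdots x_n$ satisfies $\varphi(\ell\theta)$, then $x'_1\cdots x'_n$ satisfies $\varphi(\theta)$.
\end{lemma}

\begin{proof}
Push negations to the atoms and use induction on the formula, now with free variables. For a quantifier of either kind, match the chosen set separately in each of the $n$ factors. The truth value of an ordinary atom is determined by the ordinary atoms that hold in the factors. If $|X|\ge\ell\theta$, then $X$ meets at least $\theta$ factors. The matching set meets the same factors, so it has at least $\theta$ elements.
\end{proof}

For fixed $M$, $d$ and $\tau$, the property $\tau\in\Der_d^\theta(\kappa)$ of the word $\kappa$ is defined by a computable threshold sentence that does not depend on $\theta$. This follows by induction on $d$. The property says that $\kappa$ can be cut into intervals, each labeled with a type obtained by (D1) or (D3), such that the product of the labels is $\tau$. Factorizations, labels, products in a finite semigroup and the words $v$ are all described by set variables. The premises of (D3) are relativizations of sentences for $d-1$ to intervals, and they occur positively. Finally, $t\ge\theta$ is a threshold atom about the last positions of $\kappa_1,\dots,\kappa_t$.

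Fix $h\colon\Sigma^+\to M$ and $d$. For $e\in M$ and a component $C$ of an idempotent $b$, we obtain a threshold sentence $\psi_{e,b,C}(\theta)$ about words over $\Gamma$ that says:
\begin{quote}
for some non-empty prefix $v$ and some $f$ that evicts $C$, the type $((e,f),b)$ belongs to $\Der_d^\theta(h^{[|v|]}\otimes v)$.
\end{quote}
Let $k$ bound the quantifier ranks of these finitely many sentences. Let $Y\subseteq\Gamma^+$ contain one word from each $\equiv_k$-class of $\Gamma^+$, and let $W$ be the finite set of suffixes of the words $y^\omega$ with $y\in Y$. A word $u$ acts on $S\times W$ by sending $(p,\beta)$ to $(\delta_{u,\beta}(p),\beta')$, where $\beta'$ is $\beta$ without its first $|u|$ letters. Let $h'(u)$ be the pair of $h(u)$ and this action. Then $h'$ is a morphism to a finite semigroup, computable from $h$ and $d$. The context $h'^{[n]}$ refines $h^{[n]}\otimes v$ whenever $v$ is the prefix of length $n$ of some $y^\omega$ with $y\in Y$.

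\begin{definition}\label{def:F}
We define semigroups of types $F_d(h)$ by induction on $d$, for all $h$ at once. Let $F_0(h)=\{(h(u),P_u)\mid u\in\Sigma^+\}$. Given $h$ and $d$, take $Y$ and $h'$ as above. The semigroup $F_{d+1}(h)$ has two kinds of generators.
\begin{enumerate}
\item The projections to $M\times\Rel$ of the types in $F_d(h')$.
\item The types $(e,b_C)$ obtained as follows. The type $(e',b)\in F_d(h')$ is idempotent, $e$ is the projection of $e'$ to $M$, and $C$ is a component of $b$. Moreover, for the words $u$ with $h'(u)=e'$, the map $\delta_{u,y^\omega}$ evicts $C$ for every $y\in Y$.
\end{enumerate}
\end{definition}

The maps $\delta_{u,y^\omega}$ can be read off $e'$, so $F_d(h)$ is computable.

\begin{lemma}\label{lem:poly}
For every $\tau\in F_d(h)$ there is $A\ge1$ such that, for every $\theta\ge2$, we have $\tau\in\Der_d^\theta(h^{[n]})$ for some $n\le\theta^A$.
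\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=0$ is clear, and the property is preserved by products. Generators of the first kind are handled by Lemma~\ref{lem:refine}. So let $(e,b_C)\in F_{d+1}(h)$ be a generator of the second kind, obtained from $(e',b)$. Let $\ell$ be the largest length in $Y$.

By induction, $(e',b)\in\Der_d^{\ell\theta}(h'^{[n]})$ for some $n$ that is polynomially bounded in $\theta$. By Lemma~\ref{lem:refine}, for each $y\in Y$ the word $y^n$ satisfies $\psi_{e,b,C}(\ell\theta)$, as witnessed by its prefix of length $n$. Lemma~\ref{lem:transfer} now gives the following statement.
\begin{equation}\label{eq:run}
\text{If $y_1,\dots,y_n\in\Gamma^+$ are all $\equiv_k$-equivalent, then $y_1\cdots y_n$ satisfies $\psi_{e,b,C}(\theta)$.}
\end{equation}

Call a length $i\ge1$ \emph{neutral} if $(e,b)\in\Der_d^\theta(h^{[i]})$. Since $(e,b)$ is idempotent, neutral lengths are closed under sums. The length $n$ is neutral by Lemma~\ref{lem:refine}. Put
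\[
H=9\,|\Gamma^+/{\equiv_k}|,\qquad N=(n+2)^H,\qquad T=n(nN+N+2).
\]
We verify the premise of (D3) for a block $\kappa_j=h^{[T]}$ and $m_j=e$.

Let $v\in\Gamma^T$, and cut it into chunks of length $n$. Consider the $N$ chunks that follow the first one. Viewed as letters, they have a forest of height at most $H$ for the quotient morphism of $\equiv_k$. Some node of this forest has at least $n+2$ children, and these children are $\equiv_k$-equivalent. By~\eqref{eq:run}, we can write $v=v'v''v'''$ such that:
\begin{itemize}
\item $|v'|$ is a positive multiple of $n$, and $|v'|\le nN$;
\item $1\le|v''|\le nN$, and $((e,f),b)\in\Der_d^\theta(h^{[|v''|]}\otimes v'')$ for some $f$ that evicts $C$.
\end{itemize}
The length $|v'|$ is neutral, and so is $|v''|$ by Lemma~\ref{lem:refine}. Finally,
\[
|v'''|=(n-1)|v''|+\bigl(T-|v'|-n|v''|\bigr),
\]
and the last term is a positive multiple of $n$. So $|v'''|$ is neutral too. Since $e=eee$, the premise holds.

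Applying (D3) to $\theta$ such blocks gives $(e,b_C)\in\Der_{d+1}^\theta(h^{[\theta T]})$. The length $\theta T$ is polynomially bounded in $\theta$.
\end{proof}

\subsection{Finding Cheap Outputs}

It remains to show that what cannot be taken from the program in this way can be realized with boundedly many pieces.

\begin{lemma}\label{lem:cheap}
For all $d$ and $h$, one can compute a dictionary $V$ and a bound $K$ such that every $u\in\Sigma^+$ satisfies one of the following.
\begin{enumerate}
\item Some type in $F_d(h)$ is $K$-cheap on $u$.
\item Some type $(m,B)\in F_d(h)$ with $\rk(B)\le2^{|S|}-d$ is $K$-cheap on a non-empty factor of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=0$, item~2 holds with a single letter and $K=1$. For the step from $d$ to $d+1$, take $Y$ and $h'$ as in Definition~\ref{def:F}. Let $V'$ and $K'$ be given by the statement for $d$ and $h'$. Put $V=V'\cup\{y^\omega\mid y\in Y\}$. Call a type in $F_d(h')$ \emph{low} if its relation has rank at most $2^{|S|}-d$. A product with a low factor is low.

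We first factorize $u=x_1\cdots x_\ell\,x$ so that some low type $\tau_i$ is $2K'$-cheap on each $x_i$, and $x$ is empty or carries a $K'$-cheap type in $F_d(h')$. If no low type is $K'$-cheap on a factor of $u$, take $x=u$ and use the induction hypothesis. Otherwise take such a factor $z$ that ends as early as possible, and write $u=wzu'$. The word $w$ has no such factor. So it is empty, or by induction it carries a $K'$-cheap type. Put $x_1=wz$ and continue with $u'$.

If $\ell=0$ we are done. Otherwise take a forest for the sequence $\tau_1,\dots,\tau_\ell$ in the semigroup $F_d(h')$, of height at most $H=9|F_d(h')|$. Each node spans a factor of $u$ and has a type, the product of its leaves, which is low. Put $K_0=2K'$, $K_{j+1}=2K_j+1$ and $K=K_H+K'$.

Assume that item~2 fails for $d+1$, $h$ and $K$. We show by induction on $j\le H$ that the type of a node of height at most $j$ is $K_j$-cheap on its factor. This is clear for leaves and for nodes with two children. Consider a node whose children $z_1,\dots,z_t$, with $t\ge3$, have the same idempotent type $(e',b)$, and suppose that this type is $K_j$-cheap on each of them. Let $e$ be the projection of $e'$, and let $z=z_2\cdots z_{t-1}$. Then $h'(z)=e'$.

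Let $C$ be a component of $b$. If $\delta_{z,y^\omega}$ evicted $C$ for every $y\in Y$, then $(e,b_C)$ would lie in $F_{d+1}(h)$. This type is $K_j$-cheap on $z_1$ because $b_C\subseteq b$, and $\rk(b_C)\le2^{|S|}-d-1$ by Lemma~\ref{lem:rank}. So item~2 would hold. Hence for every component $C$ there are $y\in Y$ and $r,r'\in C$ with $\delta_{z,y^\omega}(r)=r'$.

Now let $(p,q)\in b$. Choose a component through which this pair passes, and take $y,r,r'$ for that component. Then $(p,r),(r',q)\in b$. Go from $p$ to $r$ on $z_1$ with at most $K_j$ pieces, from $r$ to $r'$ on $z$ with one piece, and from $r'$ to $q$ on $z_t$ with at most $K_j$ pieces. Thus $(e',b)$ is $K_{j+1}$-cheap on the node.

Multiply the type of the root by the type of $x$, if $x$ is non-empty, and project to $M\times\Rel$. The result lies in $F_{d+1}(h)$ and is $K$-cheap on $u$, which is item~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis} in the logarithmic regime]
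Let $d=2^{|S|}$ and $F=F_d(h)$. Item~2 of Lemma~\ref{lem:cheap} is impossible, since ranks are positive. So (B2) holds with $\gamma=0$.

For (B1), choose $A$ as in Lemma~\ref{lem:poly} for all types in $F$ at once, and let $\eta=1/(3A)$. Given $n$, put $s=\lceil n^\eta\rceil$ and $\theta=(s+1)^2$. For large $n$ we have $\theta^A\le n$. By Lemmas~\ref{lem:poly} and~\ref{lem:force}, every type in $F$ is then $(n,n^\eta)$-forcible.
\end{proof}

This completes the proofs of Theorems~\ref{thm:basis}, \ref{thm:stopping} and~\ref{thm:main}.

\section{Discussion}

\subparagraph{Non-uniform programs.}
Filiot and Winter showed that continuous and computable uniformizers exist for the same automatic relations. The same kind of equivalence holds for each of our three cases. Consider a deterministic one-way transducer with an arbitrary, possibly infinite, set of states. Measure its memory by the logarithm of the number of states that it reaches on prefixes of the domain of length at most $n$. The proof of Lemma~\ref{lem:lower} uses nothing else about a machine. So the lower bounds of Theorem~\ref{thm:main} hold for these transducers too.

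\subparagraph{Counters suffice.}
For $\gamma=0$, the lists in Lemma~\ref{lem:search} have bounded length. Everything except the lengths of the pieces then fits into a finite control. These lengths are only initialized, incremented, copied, and counted down while a periodic word is printed. Hence an automatic relation that is uniformized with memory $n^{o(1)}$, even non-uniformly, is uniformized by a finite-state program with finitely many counters of this kind.

\subparagraph{Rational specifications.}
Decidability does not extend to all rational relations. In the reduction from the halting problem in~\cite{FW}, the relation is either uniformized by the identity or by no continuous function. So synthesis from rational specifications is undecidable under each of our memory bounds.

\section{Conclusion and Future Work}

We have shown that the memory needed by a realizable automatic specification is at most logarithmic, polynomial but sublinear, or linear. The case can be decided, and a program with the corresponding upper bound can be synthesized.

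The theorem does not separate bounded from logarithmic memory within the first case. That is the question about sequential transducers asked in~\cite{FW}, and we do not address it. In the second case our exponents $\eta$ and $\gamma$ do not match, and we do not know whether the optimal exponent can be computed. The procedure for the logarithmic regime is non-elementary as it stands. Both decision problems are \textsc{ExpTime}-hard, because on total domains they coincide with realizability~\cite{KZ,FW}, and their exact complexity remains to be found. Finally, Lemma~\ref{lem:transfer} is applied to inputs and outputs that advance at the same speed, so an extension to deterministic rational specifications would need a further idea.

\begin{thebibliography}{99}

\bibitem{BL}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Trans. Amer. Math. Soc.}, 138:295--311, 1969.

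\bibitem{CL}
A.~Carayol and C.~L\"oding.
Uniformization in automata theory.
In \emph{Proceedings of the 14th Congress of Logic, Methodology and Philosophy of Science}, pages 153--178. College Publications, 2014.

\bibitem{CD}
O.~Carton and G.~Dou\'eneau-Tabot.
Continuous rational functions are deterministic regular.
In \emph{MFCS}, LIPIcs 241, pages 28:1--28:13, 2022.

\bibitem{Colcombet}
T.~Colcombet.
Regular cost functions, part I: logic and algebra over words.
\emph{Log. Methods Comput. Sci.}, 9(3), 2013.

\bibitem{DFKL}
V.~Dave, E.~Filiot, S.~N. Krishna, and N.~Lhote.
Synthesis of computable regular functions of infinite words.
In \emph{CONCUR}, LIPIcs 171, pages 43:1--43:17, 2020.

\bibitem{FGRS}
E.~Filiot, O.~Gauwin, P.-A. Reynier, and F.~Servais.
Streamability of nested word transductions.
\emph{Log. Methods Comput. Sci.}, 15(2), 2019.

\bibitem{FW}
E.~Filiot and S.~Winter.
Synthesizing computable functions from rational specifications over infinite words.
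In \emph{FSTTCS}, LIPIcs 213, pages 43:1--43:16, 2021. Extended version: arXiv:2103.05674.

\bibitem{GHL}
M.~Ganardi, D.~Hucke, and M.~Lohrey.
Querying regular languages over sliding windows.
In \emph{FSTTCS}, 2016.

\bibitem{HKT}
M.~Holtmann, {\L}.~Kaiser, and W.~Thomas.
Degrees of lookahead in regular infinite games.
In \emph{FoSSaCS}, pages 252--266. Springer, 2010.

\bibitem{KZ}
F.~Klein and M.~Zimmermann.
How much lookahead is needed to win infinite games?
\emph{Log. Methods Comput. Sci.}, 12(3), 2016.

\bibitem{Leung}
H.~Leung.
Limitedness theorem on finite automata with distance functions: an algebraic proof.
\emph{Theoret. Comput. Sci.}, 81:137--145, 1991.

\bibitem{Shelah}
S.~Shelah.
The monadic theory of order.
\emph{Ann. of Math.}, 102:379--419, 1975.

\bibitem{Simon90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoret. Comput. Sci.}, 72:65--94, 1990.

\bibitem{Simon94}
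I.~Simon.
On semigroups of matrices over the tropical semiring.
\emph{RAIRO Inform. Th\'eor. Appl.}, 28:277--294, 1994.

\bibitem{Stoeckl}
M.~Stoeckl.
Streaming algorithms for the missing item finding problem.
In \emph{SODA}, 2023.

\end{thebibliography}

\end{document}
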